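\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremx}{Theorem}
\renewcommand{\thetheoremx}{\Alph{theoremx}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}

\title[Second order divided differences and random trees]{An elementary proof of the sharp bound for Schur multipliers of second order divided difference functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that for $f\in C^2(\mathbb R)$ and $1<p,p_1,p_2<\infty$ with $\frac1p=\frac1{p_1}+\frac1{p_2}$,
\[
\Vert M_{f^{[2]}}:S_{p_1}\times S_{p_2}\to S_p\Vert\lesssim p_1p_2p^\ast\Vert f''\Vert_\infty .
\]
This contains the upper bound of Caspers and Reimann for the second order case of the Potapov--Skripka--Sukochev theorem, and its order is optimal for all exponents. We write $f^{[2]}$ in terms of products of two linear symbols by an explicit identity, and we obtain those symbols by averaging block multipliers over a random binary tree. No Fourier or Schur multiplier theorem is assumed.
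\end{abstract}

\maketitle

\section{Introduction}

Koplienko's conjecture on spectral shift functions of higher order was settled by Potapov, Skripka and Sukochev~\cite{PSS}. Their solution rests on the boundedness, on Schatten classes, of multilinear Schur multipliers whose symbols are divided differences. For order one, boundedness is due to Potapov and Sukochev~\cite{PoSu}, and the optimal growth of the constant was determined in~\cite{CMPS}.

For order two, Caspers and Reimann~\cite[Theorem A]{CR24} bounded the norm of $M_{f^{[2]}}:S_{p_1}\times S_{p_2}\to S_p$ by an absolute multiple of $D(p,p_1,p_2)\Vert f''\Vert_\infty$. Here $q^\ast=q/(q-1)$, $\beta_q=qq^\ast$, and
\[
\begin{split}
D(p,p_1,p_2)&=C(p,p_1,p_2)(\beta_{p_1}+\beta_{p_2})+\beta_{p_1}\beta_{p_2}(\beta_p+\beta_{p_1}+\beta_{p_2}),\\
C(p,p_1,p_2)&=\beta_p\beta_{p_1}\beta_{p_2}+\beta_{p_1}\beta_{p_2}\min(\beta_{p_1},\beta_{p_2})+\sum_{j=1}^2\beta_p\beta_{p_j}\min(\beta_p,\beta_{p_j}).
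\end{split}
\]
In particular $D(p,2p,2p)\approx p^4p^\ast$. They later treated all orders in~\cite{CR25}, where they lowered this to the optimal $p^2p^\ast$. The purpose of this paper is to give an elementary proof of these second order estimates.

\vspace{0.3cm}

\noindent{\bf Upper bounds.} With the notation of Section~\ref{Sect=Prelim}, we prove the following.

\begin{theoremx}\label{Thm=A}
Let $f\in C^2(\mathbb R)$ have bounded second derivative, and let $1<p,p_1,p_2<\infty$ satisfy $\frac1p=\frac1{p_1}+\frac1{p_2}$. Then
\[
\Vert M_{f^{[2]}}:S_{p_1}\times S_{p_2}\to S_p\Vert\lesssim p_1p_2p^\ast\Vert f''\Vert_\infty .
\]
\end{theoremx}

Since $p_1p_2p^\ast\le\beta_{p_1}\beta_{p_2}\beta_p\le D(p,p_1,p_2)$, this implies \cite[Theorem A]{CR24} for all exponents. For $p_1=p_2=2p$ it gives the order $p^2p^\ast$ of~\cite{CR25}.

\vspace{0.3cm}

\noindent{\bf Proof methods.} The argument in~\cite{CR24} combines bilinear transference, vector-valued bilinear Calder\'on--Zygmund theory and the H\"ormander--Mikhlin--Schur multiplier theorem of~\cite{CGPT}. The closest proof to ours is that of~\cite{CR25}, which dispenses with the first two tools. It localises the symbol by a partition of unity, separates the variables by Fourier inversion, and applies~\cite{CGPT} to the resulting linear multipliers. The analytic difficulty then lies in~\cite{CGPT}, whose proof uses noncommutative Calder\'on--Zygmund theory and BMO interpolation. Tian~\cite{Tian} recently found another route to that theorem, through adjacent dyadic grids, smooth localisation, and estimates for multipliers of arbitrary complexity on binary trees.

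We use neither the multiplier theorem nor any localisation. They are replaced by two exact formulas.
\begin{enumerate}
\item A six-term rational identity expresses $f^{[2]}$ through the two-variable function $f^{[2]}(\lambda,\mu,\mu)$ (Lemma~\ref{Lem=Identity}). It holds everywhere off the diagonal, so there are no regions to treat separately. One Fourier inversion turns each term into an integral of products of two linear symbols.
\item Cut a long interval at independent uniformly distributed points. Each of our linear symbols, evaluated at $(\lambda,\mu)$, is then the limiting expected value of a bounded number attached to the first cut that separates $\lambda$ from $\mu$ (Lemma~\ref{Lem=Average} and Proposition~\ref{Prop=Linear}).
\end{enumerate}
The only operators left to estimate multiply the off-diagonal blocks of a binary block decomposition of a matrix by scalars. We bound them directly in Lemma~\ref{Lem=Tree}.

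Several ideas are borrowed. Separating variables by the functions $|\lambda-\mu|^{is}$ goes back to~\cite{PoSu,PSS}. The reduction formula~\eqref{Eqn=Reduction} is used in~\cite{PSS,CR24}. The observation that $|\lambda-\mu|^{is}f^{[2]}(\lambda,\mu,\mu)$ should be estimated as a single symbol, which is what makes the constant sharp, is from~\cite{CR25}. Lemma~\ref{Lem=Tree} is a variant of Randrianantoanina's martingale transform inequality~\cite{Ran}, and its proof uses Cuculescu's projections~\cite{Cuc}. Its weak type form is the complexity zero case of \cite[Theorem 1.4]{Tian}, where the same telescoping sum appears. Averaging over random dyadic grids is a familiar device, see~\cite{Pet}, and see~\cite{LZZ} for Schur multipliers. We have not found the formulas in (1) and (2) in the literature.

\vspace{0.3cm}

\noindent{\bf Lower bounds.} For completeness we show that Theorem~\ref{Thm=A} has the right order for every choice of exponents. The case $p_1=p_2$ is \cite[Theorem B]{CR24}.

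\begin{theoremx}\label{Thm=B}
Let $f(t)=t|t|$, and let $p,p_1,p_2$ be as in Theorem~\ref{Thm=A}. Then
\[
\Vert M_{f^{[2]}}:S_{p_1}\times S_{p_2}\to S_p\Vert\gtrsim p_1p_2p^\ast .
\]
The same holds for any $f\in C^2(\mathbb R)$ that equals $t|t|$ for $|t|\ge1$.
\end{theoremx}

\vspace{0.3cm}

\noindent{\bf Structure of the paper.} Section~\ref{Sect=Prelim} fixes notation and lists the standard facts we use. We decompose $f^{[2]}$ in Section~\ref{Sect=Decomposition} and estimate the linear terms in Section~\ref{Sect=Linear}. The two are combined in Section~\ref{Sect=ProofA} to prove Theorem~\ref{Thm=A}. Section~\ref{Sect=Lower}, which is independent of that proof, establishes Theorem~\ref{Thm=B}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
The constants implicit in $\lesssim$, $\gtrsim$ and $\approx$ are absolute. We write $1_A$ for the indicator function of $A$, and $\Delta=\{(\lambda,\lambda,\lambda)\mid\lambda\in\mathbb R\}$. For exponents as in Theorem~\ref{Thm=A} we put $p_3=p^\ast$, so that $\frac1{p_1}+\frac1{p_2}+\frac1{p_3}=1$.

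\subsection{Schatten classes}
Let $S_p$ be the Schatten class on $L^2(\mathbb R)$, with norm $\Vert x\Vert_p=\Tr(|x|^p)^{1/p}$. The same norm is used for finite matrices. We use H\"older's inequality, trace duality and the Riesz--Thorin theorem for these norms. We also use that transposition is isometric, and that the diagonal of a matrix $x$ has $\ell^p$-norm at most $\Vert x\Vert_p$.

Let $N(x,t)$ be the number of singular values of $x$ larger than $t\ge0$, so that $N(x,0)$ is the rank. Then
\begin{equation}\label{Eqn=Counting}
N(x+y,s+t)\le N(x,s)+N(y,t),\qquad t^2N(x,t)\le\Vert x\Vert_2^2,
\end{equation}
and $\Vert x\Vert_p^p=p\int_0^\infty t^{p-1}N(x,t)\,dt$. See~\cite{Simon} for this background.

\subsection{Schur multipliers}
Identify operators in $S_2$ with their kernels. For $m\in L^\infty(\mathbb R^3)$, the bilinear Schur multiplier $M_m:S_2\times S_2\to S_2$ is determined by
\begin{equation}\label{Eqn=Form}
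\Tr(M_m(x_1,x_2)x_3)=\int_{\mathbb R^3}m(\lambda_0,\lambda_1,\lambda_2)\,x_1(\lambda_0,\lambda_1)x_2(\lambda_1,\lambda_2)x_3(\lambda_2,\lambda_0)\,d\lambda .
\end{equation}
This form is bounded on $S_2\times S_2\times S_2$ by the Cauchy--Schwarz inequality. By duality, $\Vert M_m:S_{p_1}\times S_{p_2}\to S_p\Vert$ is the least $K$ such that \eqref{Eqn=Form} has modulus at most $K\prod_j\Vert x_j\Vert_{p_j}$ for all $x_j\in S_2\cap S_{p_j}$.

For matrices indexed by a finite set $X\subseteq\mathbb R$, the corresponding form is
\[
\Lambda_m(x_1,x_2,x_3)=\sum_{\lambda_0,\lambda_1,\lambda_2\in X}m(\lambda_0,\lambda_1,\lambda_2)\,x_1(\lambda_0,\lambda_1)x_2(\lambda_1,\lambda_2)x_3(\lambda_2,\lambda_0).
\]
If $m$ is a function of two variables, then $M_m$ denotes entrywise multiplication of such matrices by $m$, and $\Vert M_m\Vert_{p\to p}$ is its norm for $\Vert\cdot\Vert_p$. By transposition, this norm does not change when the two variables of $m$ are exchanged. By duality it therefore equals $\Vert M_m\Vert_{p^\ast\to p^\ast}$.

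\subsection{Divided difference functions}
For $f\in C^2(\mathbb R)$, the divided differences $f^{[1]}$ and $f^{[2]}$ are the continuous functions satisfying
\[
\begin{split}
(\lambda_0-\lambda_1)f^{[1]}(\lambda_0,\lambda_1)&=f(\lambda_0)-f(\lambda_1),\\
(\lambda_0-\lambda_2)f^{[2]}(\lambda_0,\lambda_1,\lambda_2)&=f^{[1]}(\lambda_0,\lambda_1)-f^{[1]}(\lambda_2,\lambda_1).
\end{split}
\]
Both are symmetric, $|f^{[2]}|\le\frac12\Vert f''\Vert_\infty$, and $f^{[2]}(\lambda,\lambda,\lambda)=\frac12f''(\lambda)$. For $f(t)=t|t|$ the same formulas define $f^{[2]}$ away from the origin. We set $\phi_f(\lambda,\mu)=f^{[2]}(\lambda,\mu,\mu)$. By Taylor's formula,
\begin{equation}\label{Eqn=Taylor}
\phi_f(\lambda,\mu)=\frac1{(\mu-\lambda)^2}\int_\lambda^\mu f''(t)(t-\lambda)\,dt,\qquad\lambda<\mu .
\end{equation}

\section{Decomposing the symbol into products of two linear terms}\label{Sect=Decomposition}

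In this section $\sum_{(j,k,l)}$ runs over the six permutations of $(0,1,2)$. Define
\[
\omega(a,b)=\frac{ab}{a^2+b^2+(a-b)^2},\qquad(a,b)\in\mathbb R^2\setminus\{0\}.
\]

\begin{lemma}\label{Lem=Identity}
For $f\in C^2(\mathbb R)$ and $(\lambda_0,\lambda_1,\lambda_2)\in\mathbb R^3\setminus\Delta$,
\[
f^{[2]}(\lambda_0,\lambda_1,\lambda_2)=\sum_{(j,k,l)}\omega(\lambda_k-\lambda_j,\lambda_l-\lambda_j)\,\phi_f(\lambda_j,\lambda_k).
\]
\end{lemma}

\begin{proof}
Let $\{j,k,l\}=\{0,1,2\}$. Since $f^{[1]}(\lambda,\mu)=f'(\mu)+(\lambda-\mu)\phi_f(\lambda,\mu)$, we have
\begin{equation}\label{Eqn=Reduction}
(\lambda_j-\lambda_l)f^{[2]}(\lambda_0,\lambda_1,\lambda_2)=(\lambda_j-\lambda_k)\phi_f(\lambda_j,\lambda_k)-(\lambda_l-\lambda_k)\phi_f(\lambda_l,\lambda_k).
\end{equation}
Multiply by $\lambda_j-\lambda_l$ and add over the three pairs $j<l$. This gives
\[
\sum_{j<l}(\lambda_j-\lambda_l)^2\,f^{[2]}(\lambda_0,\lambda_1,\lambda_2)=\sum_{(j,k,l)}(\lambda_k-\lambda_j)(\lambda_l-\lambda_j)\phi_f(\lambda_j,\lambda_k).
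\]
Now divide by $\sum_{j<l}(\lambda_j-\lambda_l)^2$.
\end{proof}

For $\sigma=\pm1$ and $s\in\mathbb R$, let
\[
\chi_{\sigma,s}(\lambda,\mu)=\begin{cases}|\mu-\lambda|^{is}&\text{if }\sigma(\mu-\lambda)>0,\\0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{Prop=Decomposition}
There are Schwartz functions $g_1,g_{-1}$ such that for every $f\in C^2(\mathbb R)$ and $\lambda=(\lambda_0,\lambda_1,\lambda_2)\in\mathbb R^3$,
\[
f^{[2]}(\lambda)=\tfrac12f''(\lambda_0)1_\Delta(\lambda)+\sum_{(j,k,l)}\sum_{\sigma,\tau=\pm1}\int_{\mathbb R}g_{\sigma\tau}(s)\,(\chi_{\sigma,s}\phi_f)(\lambda_j,\lambda_k)\,\chi_{\tau,-s}(\lambda_j,\lambda_l)\,ds .
\]
\end{proposition}

\begin{proof}
If $a/b=\pm e^u$, then $\omega(a,b)=(\pm4\cosh u-2)^{-1}$. For either sign this is a Schwartz function of $u$, so it equals $\int g_{\pm1}(s)e^{isu}ds$ with $g_{\pm1}$ Schwartz. As $e^{isu}=|a|^{is}|b|^{-is}$, we obtain
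\[
\omega(\lambda_k-\lambda_j,\lambda_l-\lambda_j)=\sum_{\sigma,\tau=\pm1}\int_{\mathbb R}g_{\sigma\tau}(s)\chi_{\sigma,s}(\lambda_j,\lambda_k)\chi_{\tau,-s}(\lambda_j,\lambda_l)\,ds
\]
when both differences are nonzero. When exactly one is zero, both sides vanish. Off $\Delta$ the claim thus follows from Lemma~\ref{Lem=Identity}. On $\Delta$ it holds because all the integrands vanish.
\end{proof}

\section{Bounding linear terms with random binary trees}\label{Sect=Linear}

We now estimate the linear multipliers that occur in Proposition~\ref{Prop=Decomposition}. Throughout this section $1<p<\infty$, and matrices are indexed by a finite nonempty set $X\subseteq\mathbb R$. No constant depends on $X$.

\subsection{Tree symbols}
Split $X$ into two nonempty parts, and keep splitting each part $I$ into two nonempty parts $I_-,I_+$ until only singletons remain. The sets that occur, including $X$, are the \emph{nodes} of a binary tree. The rectangles $I_-\times I_+$ are pairwise disjoint. A \emph{tree symbol} is a function of the form
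\[
m=\sum_Ic_I1_{I_-\times I_+},\qquad c_I\in\mathbb C,\quad|c_I|\le1,
\]
where $I$ runs over the nodes of such a tree that are not singletons.

\begin{lemma}\label{Lem=Tree}
Every tree symbol $m$ satisfies $\Vert M_m\Vert_{p\to p}\lesssim pp^\ast$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{Eqn=Weak}
N(M_m(x),t)\le3t^{-1}\Tr(x),\qquad x\ge0,\ t>0.
\end{equation}
By scaling we may take $t=1$. Let $P_I$ be the projection onto $\ell^2(I)$. Starting from the singletons, define projections below $P_I$ by
\[
r_I=\begin{cases}P_I&\text{if }I\text{ is a singleton},\\q_{I_-}+q_{I_+}&\text{otherwise},\end{cases}
\qquad e_I=1_{(1,\infty)}(r_Ixr_I),\qquad q_I=r_I-e_I .
\]
Then $q_Ixq_I\le q_I$, $e_Ixe_I\ge e_I$ and $q_Ixe_I=0$. By induction, $P_I=q_I+\sum_{J\subseteq I}e_J$, where $J$ runs over nodes. Put $q=q_X$. Then $1-q=\sum_Je_J$, so $qe_J=0$ for all $J$, and
\[
qP_I=qq_I,\qquad\Tr(1-q)\le\sum_J\Tr(e_Jx)\le\Tr(x).
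\]
Consequently
\[
qM_m(x)q=qyq,\qquad\text{where }y=\sum_Ic_I\,q_{I_-}xq_{I_+}.
\]
The difference $M_m(x)-qyq=(1-q)M_m(x)+qM_m(x)(1-q)$ has rank at most $2\Tr(x)$. By \eqref{Eqn=Counting}, the estimate \eqref{Eqn=Weak} will follow from $\Vert y\Vert_2^2\le\Tr(x)$.

Let $I$ be a node that is not a singleton. For every vector $\xi$,
\[
\Vert x^{1/2}r_I\xi\Vert\le\Vert q_{I_-}\xi\Vert+\Vert q_{I_+}\xi\Vert\le\sqrt2\Vert\xi\Vert .
\]
Hence $r_Ixr_I\le2$, and so $\Vert e_Ixe_I\Vert_2^2\le2\Tr(e_Ix)$. Computing $\Vert r_Ixr_I\Vert_2^2$ from the two decompositions $r_I=q_{I_-}+q_{I_+}=q_I+e_I$ now gives
\[
2\Vert q_{I_-}xq_{I_+}\Vert_2^2\le\Vert q_Ixq_I\Vert_2^2-\Vert q_{I_-}xq_{I_-}\Vert_2^2-\Vert q_{I_+}xq_{I_+}\Vert_2^2+2\Tr(e_Ix).
\]
The sum over $I$ telescopes. As the summands of $y$ are supported on disjoint rectangles,
\[
2\Vert y\Vert_2^2\le\Vert qxq\Vert_2^2+2\Tr((1-q)x)\le\Tr(qx)+2\Tr((1-q)x)\le2\Tr(x).
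\]
This proves \eqref{Eqn=Weak}.

The rest is Marcinkiewicz's interpolation argument. Let $1<p\le\frac32$, and let $x\ge0$ have eigenvalues $s_n$. Apply \eqref{Eqn=Weak} to $x1_{(t,\infty)}(x)$, and apply $\Vert M_m\Vert_{2\to2}\le1$ to $x1_{[0,t]}(x)$. By \eqref{Eqn=Counting},
\[
N(M_m(x),2t)\le\frac3t\sum_{s_n>t}s_n+\frac1{t^2}\sum_{s_n\le t}s_n^2 .
\]
Integration against $2^ppt^{p-1}dt$ yields
\[
\Vert M_m(x)\Vert_p^p\le2^pp\Big(\frac3{p-1}+\frac1{2-p}\Big)\Vert x\Vert_p^p,
\]
so that $\Vert M_m(x)\Vert_p\lesssim p^\ast\Vert x\Vert_p$. Any matrix is a combination, with coefficients $\pm1,\pm i$, of four positive matrices of no larger norm. This settles $p\le\frac32$. Duality gives $p\ge3$, and the Riesz--Thorin theorem gives $\frac32<p<3$.
\end{proof}

\subsection{Averaging over random cuts}

\begin{lemma}\label{Lem=Average}
Let $c$ be a bounded Borel function on $\{(u,t,v)\in\mathbb R^3\mid u<t<v\}$. Set $m(\lambda,\mu)=0$ for $\lambda\ge\mu$, and
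\begin{equation}\label{Eqn=Average}
m(\lambda,\mu)=\iiint_{u<\lambda<t<\mu<v}c(u,t,v)\,\frac{2\,du\,dt\,dv}{(v-u)^3},\qquad\lambda<\mu .
\end{equation}
Then $\Vert M_m\Vert_{p\to p}\lesssim pp^\ast\sup|c|$.
\end{lemma}

\begin{proof}
Assume $|c|\le1$. The integral converges absolutely, since it equals $1$ for $c=1$. Choose $R$ with $X\subseteq(-R,R)$, and let $t_1,t_2,\ldots$ be independent and uniformly distributed in $(-R,R)$. Almost surely they are distinct, avoid $X$, and are dense in $(-R,R)$.

Cut the interval at these points in turn. Let $(u_n,v_n)$ be the component of $(-R,R)\setminus\{t_1,\ldots,t_{n-1}\}$ that contains $t_n$. The $n$-th cut splits $X\cap(u_n,v_n)$ into $X\cap(u_n,t_n)$ and $X\cap(t_n,v_n)$. The cuts for which both parts are nonempty form a binary tree on $X$. Therefore
\[
m_R=\sum_{n:\,-R<u_n,\ v_n<R}c(u_n,t_n,v_n)\,1_{(u_n,t_n)\times(t_n,v_n)}
\]
restricts to a tree symbol on $X\times X$.

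Only indices $n\ge3$ occur in this sum. On $\{-R<u<t<v<R\}$, the triple $(u_n,t_n,v_n)$ has density
\[
\frac{(n-1)(n-2)}{(2R)^3}\Big(1-\frac{v-u}{2R}\Big)^{n-3},
\]
because one earlier point must lie at $u$, another at $v$, and the other $n-3$ outside $(u,v)$. Since $\sum_{n\ge3}(n-1)(n-2)z^{n-3}=2(1-z)^{-3}$, these densities add up to $2(v-u)^{-3}$. Thus $\mathbb E\,m_R(\lambda,\mu)$ is the integral \eqref{Eqn=Average} restricted to $-R<u$ and $v<R$. It follows that $\mathbb E\,m_R\to m$ on the finite set $X\times X$ as $R\to\infty$. Lemma~\ref{Lem=Tree} and the triangle inequality finish the proof.
\end{proof}

\begin{proposition}\label{Prop=Linear}
Let $f\in C^2(\mathbb R)$ have bounded second derivative. For $\sigma=\pm1$ and $s\in\mathbb R$,
\[
\Vert M_{\chi_{\sigma,s}\phi_f}\Vert_{p\to p}\lesssim(1+s^2)pp^\ast\Vert f''\Vert_\infty,\qquad\Vert M_{\chi_{\sigma,s}}\Vert_{p\to p}\lesssim(1+s^2)pp^\ast .
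\]
\end{proposition}

\begin{proof}
The second estimate is the first one for $f(t)=t^2$, where $\phi_f=1$. Replacing $X$ by $-X$ and $f$ by $f(-\,\cdot\,)$ if necessary, we may assume $\sigma=1$.

For $u<t<v$ put $k_t(u,v)=(t-u)(v-u)^{is-2}$. Then $\partial_uk_t\to0$ as $v\to\infty$, and $k_t\to0$ as $u\to-\infty$. So \eqref{Eqn=Taylor} gives, for $\lambda<\mu$,
\[
(\chi_{1,s}\phi_f)(\lambda,\mu)=\int_\lambda^\mu f''(t)k_t(\lambda,\mu)\,dt=-\int_\lambda^\mu\int_{-\infty}^\lambda\int_\mu^\infty f''(t)\,\partial_u\partial_vk_t(u,v)\,dv\,du\,dt .
\]
Carrying out the differentiation, we see that this is \eqref{Eqn=Average} with
\[
c(u,t,v)=\frac{2-is}2\,f''(t)\,(v-u)^{is}\Big((3-is)\frac{t-u}{v-u}-1\Big).
\]
As $|c|\lesssim(1+s^2)\Vert f''\Vert_\infty$, the claim follows from Lemma~\ref{Lem=Average}.
\end{proof}

\begin{remark}
For $c(u,t,v)=f'(t)$, the integral \eqref{Eqn=Average} equals $f^{[1]}(\lambda,\mu)$. After adding the transposed symbol and the diagonal, Lemma~\ref{Lem=Average} thus also gives the first order estimate $\Vert M_{f^{[1]}}\Vert_{p\to p}\lesssim pp^\ast\Vert f'\Vert_\infty$ of~\cite{PoSu,CMPS}.
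\end{remark}

\section{Proof of Theorem~\ref{Thm=A}}\label{Sect=ProofA}

We begin with the exponents. Let $\{j,k,l\}=\{1,2,3\}$. One of $p_j,p_k$ exceeds $2$, so one of $p_j^\ast,p_k^\ast$ is at most $2$. Both $p_j^\ast$ and $p_k^\ast$ are at most $p_l$. Hence
\begin{equation}\label{Eqn=Exponents}
p_jp_j^\ast\,p_kp_k^\ast\le2p_1p_2p_3 .
\end{equation}

Now let $x_1,x_2,x_3$ be matrices indexed by a finite set $X\subseteq\mathbb R$, with $\Vert x_j\Vert_{p_j}\le1$. Consider a symbol $m=a(\lambda_j,\lambda_k)b(\lambda_j,\lambda_l)$, where $(j,k,l)$ is a permutation of $(0,1,2)$. In $\Lambda_m(x_1,x_2,x_3)$, the factors $a$ and $b$, possibly with their variables exchanged, act as Schur multipliers on two different matrices. For example, for $(j,k,l)=(1,2,0)$,
\[
\Lambda_m(x_1,x_2,x_3)=\Tr\big(M_{\widetilde b}(x_1)M_a(x_2)x_3\big),\qquad\widetilde b(\lambda,\mu)=b(\mu,\lambda).
\]
Take $a=\chi_{\sigma,s}\phi_f$ and $b=\chi_{\tau,-s}$. H\"older's inequality, Proposition~\ref{Prop=Linear} and \eqref{Eqn=Exponents} give
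\[
|\Lambda_m(x_1,x_2,x_3)|\lesssim(1+s^2)^2p_1p_2p_3\Vert f''\Vert_\infty ,
\]
and $(1+s^2)^2$ is integrable against $|g_{\pm1}(s)|\,ds$. The remaining term of Proposition~\ref{Prop=Decomposition} contributes $\frac12\sum_{\lambda\in X}f''(\lambda)\prod_jx_j(\lambda,\lambda)$, which has modulus at most $\frac12\Vert f''\Vert_\infty$ by H\"older's inequality for sequences. By homogeneity we conclude that, for all matrices indexed by $X$,
\begin{equation}\label{Eqn=Matrix}
|\Lambda_{f^{[2]}}(x_1,x_2,x_3)|\lesssim p_1p_2p_3\Vert f''\Vert_\infty\prod_{j=1}^3\Vert x_j\Vert_{p_j}.
\end{equation}

It remains to pass to $L^2(\mathbb R)$. Let $X_n=2^{-n}\mathbb Z\cap[-n,n)$, and let $Q_n$ be the projection onto the span of the orthonormal functions $2^{n/2}1_{[\lambda,\lambda+2^{-n})}$, $\lambda\in X_n$. Suppose first that $x_j=Q_Nx_jQ_N$ for some $N$ and $j=1,2,3$, so that the kernels are step functions. For $n\ge N$, the matrix of $x_j$ in the above orthonormal system is $(2^{-n}x_j(\lambda,\mu))_{\lambda,\mu\in X_n}$, and it has the same Schatten norms as $x_j$. The value of $\Lambda_{f^{[2]}}$ at these matrices is a Riemann sum for \eqref{Eqn=Form} with $m=f^{[2]}$. As $f^{[2]}$ is continuous, letting $n\to\infty$ shows that \eqref{Eqn=Form} obeys the bound \eqref{Eqn=Matrix}.

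For general $x_j\in S_2\cap S_{p_j}$, the operators $Q_Nx_jQ_N$ converge to $x_j$ in $S_2$ and have no larger $S_{p_j}$-norm. The bound therefore persists. Since $p_3=p^\ast$, Theorem~\ref{Thm=A} is proved. \qed

\section{Lower bounds and proof of Theorem~\ref{Thm=B}}\label{Sect=Lower}

Following Davies~\cite{Dav} and~\cite{CR24}, we restrict the symbol to geometric progressions in order to produce triangular truncations.

Let $K$ be the norm in Theorem~\ref{Thm=B}, which we may assume finite. For $m=f^{[2]}$, the form \eqref{Eqn=Form} is invariant under cyclic permutations of $x_1,x_2,x_3$. So we may assume that $p_3$ is the smallest exponent. Then $p_3\le3$, and it suffices to show $K\gtrsim p_1p_2$.

If $X\subseteq\mathbb R\setminus[-1,1]$ is finite, then $|\Lambda_{f^{[2]}}(x_1,x_2,x_3)|\le K\prod_j\Vert x_j\Vert_{p_j}$ for matrices indexed by $X$. Indeed, embed $\ell^2(X)$ in $L^2(\mathbb R)$ using normalised indicators of small intervals around the points of $X$. Then shrink the intervals and use that $f^{[2]}$ is continuous near $X^3$. Taking $X=\{2\}$ shows that $K\ge1$.

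For $|t|\ge1$ we have $f(t)=t^2-2t^21_{(-\infty,0)}(t)$, and hence
\[
f^{[2]}(a,-b,c)=1-2\,\frac b{a+b}\cdot\frac b{b+c},\qquad a,b,c>1.
\]
Take $a=R^{2j+1}$, $b=R^{2k}$ and $c=R^{2l+1}$ with $1\le j,k,l\le n$. As $R\to\infty$, the product of the two fractions tends to $1$ if $k>\max(j,l)$, and to $0$ otherwise. Let $U$ and $L$ be the strictly upper and strictly lower triangular truncations of $n\times n$ matrices. The limiting form $\Tr(x_1x_2x_3)-2\Tr(U(x_1)L(x_2)x_3)$ thus has norm at most $K$. By H\"older's inequality and $K\ge1$,
\begin{equation}\label{Eqn=Truncations}
|\Tr(U(x_1)L(x_2)x_3)|\le K\prod_{j=1}^3\Vert x_j\Vert_{p_j}.
\end{equation}

For $j=1,2$ let $n_j=2^{\lceil p_j\rceil}$, and set $n=n_1n_2$. Let $h_j$ be the $n_j\times n_j$ matrix with entries $h_j(k,l)=1/(l-k)$ for $k\ne l$ and zero diagonal. By Hilbert's inequality, its operator norm is at most $\pi$. Divide $\{1,\ldots,n\}$ into $n_j$ consecutive blocks of equal length, and let $V_j:\mathbb C^{n_j}\to\mathbb C^n$ send the $l$-th basis vector to the normalised indicator of the $l$-th block. Then $y_j=V_jh_jV_j^\ast$ satisfies
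\[
\Vert y_j\Vert_{p_j}\le\pi n_j^{1/p_j}\le4\pi,\qquad U(y_j)=V_jU(h_j)V_j^\ast .
\]
Let $\xi=n^{-1/2}(1,\ldots,1)$. On the $l$-th block, the entries of $U(y_j)^\ast\xi$ equal
\[
n^{-1/2}\sum_{1\le k<l}\frac1{l-k}\ge n^{-1/2}\log l .
\]
So all its entries are nonnegative, and the last $n/2$ of them are $\gtrsim n^{-1/2}p_j$. Apply \eqref{Eqn=Truncations} with $x_1=y_1$, $x_2=y_2^\ast$ and $x_3$ the projection onto $\mathbb C\xi$. Since $L(y_2^\ast)=U(y_2)^\ast$, we get
\[
16\pi^2K\ge\langle U(y_2)^\ast\xi,U(y_1)^\ast\xi\rangle\gtrsim p_1p_2 .
\]
This proves Theorem~\ref{Thm=B}. \qed

\end{document}
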